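\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\git}{/\!\!/}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\sm}{\mathrm{sm}}
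\newcommand{\fr}{\mathrm{fr}}
\newcommand{\inv}{^{-1}}
\newcommand{\lieg}{\mathfrak g}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Isomorphisms of symplectic torus quotients: a short proof]{A Short Proof of the Isomorphism Theorem for Symplectic Torus Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex algebraic group whose identity component is a torus, let $V$ be a faithful $1$-modular $G$-module, and let $N\subset V\oplus V^*$ be the zero fiber of the moment mapping. Herbig, Schwarz and Seaton proved that the variety $N\git G$ determines $G$ and $V\oplus V^*$ when $N$ is smooth in codimension three. We give a short proof. From the equations of $N$ one sees that it is factorial and that its smooth locus is simply connected. Hence isomorphisms of quotients lift, and the derivative of a lift at the origin is the required linear map. The same equations give a one-step reduction of an arbitrary $N$ to one which is smooth in codimension three. For disconnected $G$ the statement of the reduction needs two corrections, which we supply.
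\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a \emph{quasi-toral} group, that is, a complex linear algebraic group whose identity component $G^0$ is a torus, and let $\lieg$ be its Lie algebra. For a $G$-module $V$, give $U=V\oplus V^*$ its standard symplectic form $\omega$ and define the moment mapping $\mu\colon U\to\lieg^*$ by $\mu(u)(A)=\frac12\omega(Au,u)$. The \emph{shell} is $N=\mu\inv(0)$ and the \emph{symplectic quotient} is $M=N\git G$. One calls $V$ \emph{$1$-modular} if, for each $r\geq1$, the points of $V$ with $r$-dimensional isotropy group have codimension at least $r+1$, and \emph{stable} if its general orbit is closed. Following \cite{HSS}, we call $V$ and $N$ \emph{minimal} if $\codim_NN_\sing\geq4$.

Different modules can have isomorphic symplectic quotients. Isomorphisms with quotients by finite groups are studied in \cite{FHS}, and isomorphisms with quotients by the circle in \cite{HLS}. For tori with unimodular weight matrices, Nagaoka \cite{Nagaoka} classified the quotients up to graded isomorphism. Herbig, Schwarz and Seaton showed that in the minimal case the abstract variety $M$ determines the group and its action on $U$. Our purpose is to give a short proof of their theorem, together with their lifting theorem \cite[Theorems 7 and 8]{HSS}.

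\begin{mainthm}\label{main:iso}
Let $G_1$ and $G_2$ be quasi-toral groups with faithful, $1$-modular, minimal modules $V_1$ and $V_2$. Write $U_i=V_i\oplus V_i^*$, let $N_i$ be the shell, and let $\phi\colon N_1\git G_1\to N_2\git G_2$ be an isomorphism of varieties.
\begin{enumerate}
\item $\phi$ lifts to an isomorphism $\Phi\colon N_1\to N_2$, unique up to composition with an element of $G_2$. For each such lift there is an isomorphism of algebraic groups $\sigma\colon G_1\to G_2$ with $\Phi\circ g=\sigma(g)\circ\Phi$ for all $g\in G_1$.
\item There is a linear isomorphism $\Gamma\colon U_1\to U_2$ such that $\Gamma(N_1)=N_2$ and $\Gamma G_1\Gamma\inv=G_2$.
\end{enumerate}
\end{mainthm}

The proof in \cite{HSS} analyzes the symplectic slice representations of $N$. It uses rational singularities and a vanishing theorem in cohomology to lift vector fields, deduces that automorphisms of $M$ permute the strata, and then adapts the lifting theorems of \cite{Schwarz}. Factoriality of $N$ comes, by way of \cite{HSS3}, from Grothendieck's theorem on complete intersections.

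None of this is needed here. The shell is given by equations $x_jy_j=\lambda_j$, where the $\lambda_j$ are linear forms on an auxiliary vector space, and minimality says that no two of them are proportional. A few lines then show that every principal bundle with quasi-toral group over $N_\sm$ is trivial, even after a subset of codimension two is removed. Outside codimension two, $N_2$ pulls back to such a bundle over $N_1$, and a section of it is the lift $\Phi$. We never need to know that $\phi$ respects the strata, or even the smooth locus of the principal stratum. The proof occupies \S\S\ref{sec:background}--\ref{sec:lifting} and uses no result of \cite{HSS}.

Several of the ideas have precedents. Lifting through a simply connected cover goes back to Prill \cite{Prill} for finite groups. Lifting through a factorial variety is the mechanism of Cox rings; see Arzhantsev and Gaifullin \cite[\S2 and Theorem 5.1]{AG}. Our bundle argument performs these two steps at once. Obtaining equivariance from the absence of nonconstant units, and then differentiating at the origin, is due to Schwarz \cite{Schwarz} and is also used in \cite{HSS}. The forms $\lambda_j$ are the Gale dual of the weights, familiar from hypertoric geometry \cite{HS}.

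In \S\ref{sec:reduction} we treat the companion result, the reduction to the minimal case. Here it is natural to allow an arbitrary symplectic $G$-module $U$. Such a module can be written as $V\oplus V^*$ with $V$ invariant under $G^0$. The shell, $1$-modularity and minimality involve only $G^0$, so they still make sense, and we prove Theorem \ref{main:iso} in this generality.

\begin{mainthm}\label{main:red}
Let $G$ be quasi-toral and let $U$ be a faithful $1$-modular symplectic $G$-module with shell $N$. There is a symplectic subspace $U'\subset U$, with stabilizer $G'\subset G$, for which the following hold.
\begin{enumerate}
\item The kernel $K$ of the action of $G'$ on $U'$ is finite, and $U'$ is a $1$-modular minimal $G'/K$-module with shell $N'=N\cap U'$.
\item The inclusion $N'\subset N$ induces a Poisson isomorphism $N'\git G'\to N\git G$.
\item $K$ is trivial if $G$ is a torus, or if $N$ has a closed orbit with trivial isotropy group.
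\item If $U=V\oplus V^*$ for a stable $G$-module $V$, one can take $U'=V'\oplus(V')^*$, where $V'\subset V$ is a stable $G'$-module whose stabilizer in $G$ is $G'$. If $G$ is a torus, then $U$ always has such a form.
\end{enumerate}
\end{mainthm}

For tori this is \cite[Theorem 5]{HSS}, with the change of Lagrangian made in its proof. For general $G$, that theorem asserts in addition that $K$ is trivial and that $U'$ comes from a subspace $V'\subset V$. Examples \ref{ex:O2} and \ref{ex:Q8} show that each of these assertions can fail, so Theorem \ref{main:red} is a corrected form of it. The conclusion drawn in \cite{HSS} survives, as Theorems \ref{main:iso} and \ref{main:red} together give the following.

\begin{maincor}\label{main:cor}
The variety $N\git G$ determines the group $G'/K$, its module $U'$ and the shell $N'$ up to isomorphism.
\end{maincor}

\section{Background}\label{sec:background}

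Varieties are complex and irreducible. An open subset is \emph{big} if its complement has codimension at least two. Passing from a normal variety to a big open subset changes neither the regular functions nor the class group. If $O$ is a nonempty Zariski open subset of a smooth variety $X$, then $\pi_1(O)\to\pi_1(X)$ is surjective, and it is bijective if $O$ is big. We use two further standard results.

\smallskip
\noindent\emph{Nagata's criterion} \cite[Lemma 19.20]{Eisenbud}. If $x_1,\dots,x_n$ are prime elements of a noetherian domain $R$ and $R[1/x_1\cdots x_n]$ is factorial, then $R$ is factorial.

\smallskip
\noindent\emph{Free closed orbits} \cite[III.1]{Luna}. Let a reductive group $G$ act on an affine variety $X$ with quotient mapping $\pi\colon X\to X\git G$. Let $X_\fr$ be the set of points with closed orbit and trivial isotropy group. Then $\pi(X_\fr)$ is open, its inverse image is $X_\fr$, and $X_\fr\to\pi(X_\fr)$ is a principal $G$-bundle in the \'etale topology.

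\smallskip
Now let $G$ be quasi-toral of dimension $\ell$ and let $U=V\oplus V^*$ be a faithful symplectic $G$-module, where $V$ and $V^*$ are $G^0$-invariant. Choose a basis $e_1,\dots,e_n$ of $V$ consisting of weight vectors, with weights $\chi_1,\dots,\chi_n\in\lieg^*$. Let $e_1^*,\dots,e_n^*$ be the dual basis, and let $x_j$, $y_j$ be the corresponding coordinates on $U$. Then $G^0$ lies in the diagonal torus $T=(\C^\times)^n$ of $\Sp(U)$, and $\mu=\sum_jx_jy_j\chi_j$. Put
\[
L=\Big\{z\in\C^n \Bigm| \sum_j z_j\chi_j=0\Big\},\qquad q(x,y)=(x_1y_1,\dots,x_ny_n),
\]
and let $\lambda_j$ be the restriction to $L$ of the $j$th coordinate. Then $\dim L=n-\ell$, $N=q\inv(L)$, and
\begin{equation}\label{eq:R}
\C[U]/(\mu)=R:=\C[L][x_1,\dots,x_n,y_1,\dots,y_n]/(x_jy_j-\lambda_j,\ 1\le j\le n).
\end{equation}
For $a\in\Z^n$ set $w^a=\prod_{a_j>0}x_j^{a_j}\prod_{a_j<0}y_j^{-a_j}$.

\begin{lemma}\label{lem:domain}
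Define $R$ by the right side of \eqref{eq:R}, for any vector space $L$ and any linear forms $\lambda_j$ on it. Then the $w^a$ are a basis of $R$ over $\C[L]$. If every $\lambda_j$ is nonzero, then $R$ is a domain.
\end{lemma}

\begin{proof}
The $w^a$ are a basis of $\C[x,y]$ over $\C[x_1y_1,\dots,x_ny_n]$, and the first claim follows by base change. The homomorphism $R\to\C[L][x_1^{\pm1},\dots,x_n^{\pm1}]$ with $y_j\mapsto\lambda_j/x_j$ sends $w^a$ to $x^a$ times a product of $\lambda_j$'s. So it is injective when no $\lambda_j$ is zero.
\end{proof}

For $p\in U$ let $J(p)=\{j\mid x_j(p)=y_j(p)=0\}$. For $J\subset\{1,\dots,n\}$ let $r(J)$ be the dimension of the span of the $\lambda_j$, $j\in J$. The fibers of $q\colon N\to L$ are products of $n$ curves, so $\dim N=2n-\ell$ and taking inverse images under $q$ preserves codimension. The set $\{p\in N\mid J(p)\supset J\}$ maps onto $\bigcap_{j\in J}\Ker\lambda_j$ with fibers of dimension $n-|J|$. Hence
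\begin{equation}\label{eq:codim}
\codim_N\{p\in N\mid J(p)\supset J\}=|J|+r(J).
\end{equation}

\begin{lemma}\label{lem:dictionary}
The module $V$ is $1$-modular if and only if every $\lambda_j$ is nonzero. In that case $\C[N]=R$ and the following hold.
\begin{enumerate}
\item For $p\in N$, we have $p\in N_\sm$ if and only if $G_p$ is finite, if and only if the $\lambda_j$ with $j\in J(p)$ are linearly independent.
\item $N$ is minimal if and only if no two of the $\lambda_j$ are proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
Inside the Lie algebra $\C^n$ of $T$, the subspace $\lieg$ is the annihilator of $L$, that is, the space of linear relations among the $\lambda_j$. The isotropy algebra $\lieg_p$ consists of the relations supported on $J=J(p)$, so $\dim G_p=|J|-r(J)$. The points $p\in V$ with $J(p)=J$ have codimension $|J|$ in $V$. Thus $V$ is $1$-modular if and only if $r(J)\geq1$ for all nonempty $J$, which is the first claim.

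In that case Lemma \ref{lem:domain} shows that the $\ell$ components of $\mu$ generate the ideal of $N$. As $d\mu_p$ has rank $\ell-\dim G_p$, the Jacobian criterion gives (1). So $N_\sing$ is the union of the sets in \eqref{eq:codim} with $1\leq r(J)<|J|$. For these $J$ we have $|J|+r(J)\geq3$, with equality exactly when $|J|=2$ and $r(J)=1$. This gives (2).
\end{proof}

\section{Principal bundles on a minimal shell}\label{sec:bundles}

Throughout this section $U$ is faithful, $1$-modular and minimal.

\begin{proposition}\label{prop:shell}
\begin{enumerate}
\item $\C[N]$ is factorial and its units are constant.
\item $N_\sm$ is simply connected.
\end{enumerate}
\end{proposition}

\begin{proof}
The ring $R/(x_j)$ is the polynomial ring in $y_j$ over the ring \eqref{eq:R} formed from the space $\Ker\lambda_j$ and the restrictions of the $\lambda_k$, $k\neq j$. By minimality these restrictions are nonzero, so $x_j$ is prime by Lemma \ref{lem:domain}. Since
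\begin{equation}\label{eq:chart}
R[1/x_1\cdots x_n]=\C[L][x_1^{\pm1},\dots,x_n^{\pm1}],
\end{equation}
Nagata's criterion shows that $R$ is factorial. A unit has no zero on any line of the cone $N$ through the origin, so it is constant. This proves (1).

By \eqref{eq:chart}, the open subset $O=\{x_1\cdots x_n\neq0\}$ of $N_\sm$ is $L\times T$, and it retracts by deformation onto $\{0\}\times T=V\cap O$. Hence $\pi_1(V\cap O)\to\pi_1(N_\sm)$ is surjective. This map factors through $\pi_1(V\cap N_\sm)$. But $V\cap N_\sm$ contains every point of $V$ with at most one zero coordinate, so it is big in $V$ and therefore simply connected.
\end{proof}

\begin{corollary}\label{cor:bundles}
Let $O\subset N_\sm$ be a big open subset of $N$ and let $H$ be any quasi-toral group.
\begin{enumerate}
\item Every morphism $O\to H$ is constant.
\item Every principal $H$-bundle $P\to O$ has a section.
\end{enumerate}
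\end{corollary}

\begin{proof}
By Proposition \ref{prop:shell}, $O$ is simply connected, $\Pic O=\Cl N=0$, and the units of $\C[O]=\C[N]$ are constant. Each component of $H$ is a product of copies of $\C^\times$, which gives (1). The finite \'etale cover $P/H^0\to O$ has a section. The part of $P$ lying over this section is a principal bundle over $O$ for the torus $H^0$, and it is trivial because $\Pic O=0$.
\end{proof}

\begin{proposition}\label{prop:free}
$N_\fr$ is a big open subset of $N$ contained in $N_\sm$.
\end{proposition}

\begin{proof}
The inclusion is Lemma \ref{lem:dictionary}(1). We first consider the corresponding set $\Omega\subset N_\sm$ for the group $G^0$. Suppose that $p\in N$, that $J(p)=\emptyset$, and that at most one $\lambda_j$ vanishes at $q(p)$. By \eqref{eq:codim} and minimality, these conditions fail only in codimension at least two. Every point $p'$ of the fiber $q\inv(q(p))$ has $|J(p')|\leq1$, hence finite isotropy group. So the $G^0$-orbits in this closed set all have the same dimension, and they are closed. The isotropy group of $p$ is trivial even in $T$. Thus $p\in\Omega$, and $\Omega$ is big.

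The finite group $G/G^0$ acts on the smooth variety $Y=\Omega/G^0$. As usual in symplectic reduction, $T_pN=\Ker d\mu_p=(\lieg p)^\perp$ for $p\in\Omega$. So the tangent spaces $(\lieg p)^\perp/\lieg p$ of $Y$ carry symplectic forms, and $G/G^0$ preserves them. For $\gamma\in G/G^0$, the fixed set $Y^\gamma$ is smooth with tangent spaces $(T_yY)^\gamma$. These are symplectic subspaces since $\gamma$ has finite order. Hence either $\codim_YY^\gamma\geq2$ or $\gamma$ acts trivially.

Suppose that $\gamma=gG^0$ acts trivially. Then $gp=t(p)p$ on $\Omega$ for a morphism $t\colon\Omega\to G^0$, which is constant by Corollary \ref{cor:bundles}(1). Since $N\supset V\cup V^*$ spans $U$, we get $g\in G^0$. Therefore $G/G^0$ acts freely on a big open subset of $Y$, and the inverse image of this subset in $\Omega$ lies in $N_\fr$.
\end{proof}

\section{Lifting isomorphisms}\label{sec:lifting}

\begin{proof}[Proof of Theorem \ref{main:iso}]
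Use $\phi$ to identify the two quotients with one variety $M$, and let $\pi_i\colon N_i\to M$ be the quotient mappings. By a \emph{lift} we mean a morphism $N_i\to N_j$ over $M$, where $i,j\in\{1,2\}$.

Let $Z_i=M\setminus\pi_i((N_i)_\fr)$. The map $\pi_i$ is onto, its fibers have dimension at least $\dim N_i-\dim M$, and $\pi_i\inv(Z_i)$ has codimension at least two by Proposition \ref{prop:free}. Hence $\codim_MZ_i\geq2$. Put
\[
M^*=M\setminus(Z_1\cup Z_2),\qquad O_i=\pi_i\inv(M^*).
\]
Since $(N_i)_\fr$ is a principal bundle over $M\setminus Z_i$, the set $O_i$ is big in $(N_i)_\fr$, hence in $N_i$. So Corollary \ref{cor:bundles} applies to $O_i$.

\emph{Lifts exist.} The projection $O_i\times_{M^*}O_j\to O_i$ is a principal $G_j$-bundle, so it has a section. This is a morphism $O_i\to O_j$ over $M^*$. It extends to a lift $N_i\to N_j$ because $N_i$ is normal and $N_j$ is affine.

\emph{Lifts are unique up to $G_j$.} Two lifts restrict to two sections of the same bundle. These differ by a morphism $O_i\to G_j$, which is constant. In particular, the lifts $N_i\to N_i$ are exactly the elements of $G_i$.

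Let $\Phi\colon N_1\to N_2$ and $\Psi\colon N_2\to N_1$ be lifts. Then $\Psi\Phi\in G_1$ and $\Phi\Psi\in G_2$, so $\Phi$ is an isomorphism. Conjugation by $\Phi$ carries the lifts $N_1\to N_1$ bijectively to the lifts $N_2\to N_2$. It is therefore an isomorphism of abstract groups $\sigma\colon G_1\to G_2$, and $\Phi\circ g=\sigma(g)\circ\Phi$.

It follows that $u=\Phi(0)$ is fixed by $G_2$. Translation by $u$ commutes with $G_2$ and preserves the moment mapping, hence $N_2$. Thus $\Phi_0=\Phi-u$ is a $\sigma$-equivariant isomorphism $N_1\to N_2$ with $\Phi_0(0)=0$. The ideal of $N_i$ is generated by quadratic forms, so $T_0N_i=U_i$. The derivative of $\Phi_0$ at $0$ is then a linear isomorphism $\Gamma\colon U_1\to U_2$ with $\Gamma g\Gamma\inv=\sigma(g)$ for $g\in G_1$. In particular, $\sigma$ is algebraic. Finally, for $p\in N_1$ we have
\[
\Gamma(p)=\lim_{t\to0}t\inv\Phi_0(tp)\in N_2,
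\]
since the shells are closed cones. The same applies to $\Phi_0\inv$, so $\Gamma(N_1)=N_2$.
\end{proof}

\begin{remark}
By a standard argument (cf.\ \cite[\S2]{Knop}), $\Gamma$ can be made symplectic. Write $\Gamma^*\omega_2=\omega_1(S\,\cdot\,,\cdot)$. Then $S$ is invertible, commutes with $G_1$ and is self-adjoint for $\omega_1$. If $Q$ is a polynomial in $S$ with $Q^2=S\inv$, then $\Gamma Q$ is symplectic and conjugates $G_1$ to $G_2$, so it carries $N_1$ to $N_2$. Hence isomorphic quotients of minimal shells are also isomorphic as graded Poisson varieties.
\end{remark}

\section{Reduction to a minimal shell}\label{sec:reduction}

We now prove Theorem \ref{main:red} by merging proportional forms $\lambda_j$. For unimodular tori, merging them is Nagaoka's simplification \cite{Nagaoka}. The vectors $v_B$ below are those of \cite[\S6]{HSS}, where they are introduced one at a time in an induction.

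Let $U$ be faithful and $1$-modular. The space $L$ is defined over $\Q$ and lies in no coordinate hyperplane, so it contains a rational vector with no zero entry. Replacing $(e_j,e_j^*)$ by $(e_j^*,-e_j)$ changes the sign of $\chi_j$. We may therefore assume that $L$ contains a vector with positive entries. This is the usual criterion for $V$ to be stable under $G^0$. So no replacement is needed if $V$ is a stable $G$-module, and the last sentence of Theorem \ref{main:red}(4) holds.

Partition $\{1,\dots,n\}$ into \emph{blocks} according to proportionality of the $\lambda_j$. For a block $B$ put $\lambda_B=\sum_{j\in B}\lambda_j$. Evaluating at a positive vector, we see that
\begin{equation}\label{eq:blocks}
\lambda_j=m_j\lambda_B\quad(j\in B),\qquad m_j>0,\qquad\sum_{j\in B}m_j=1.
\end{equation}
Let $U'$ be the span of the vectors
\[
v_B=\sum_{j\in B}\sqrt{m_j}\,e_j,\qquad v_B^*=\sum_{j\in B}\sqrt{m_j}\,e_j^*.
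\]
They form a symplectic basis of $U'$. In the corresponding coordinates $x_B$, $y_B$ we have $x_j=\sqrt{m_j}\,x_B$ and $y_j=\sqrt{m_j}\,y_B$ on $U'$. The stabilizer of $U'$ in $T$ is the torus $T'$ of elements whose entries are constant on each block. Put $H=G^0\cap T'$.

\begin{lemma}\label{lem:torus}
We have $T=G^0T'$. The $H$-module $U'$ is faithful, $1$-modular and minimal, with shell $N'=N\cap U'$. Restriction is a Poisson isomorphism $\C[N]^{G^0}\to\C[N']^H$.
\end{lemma}

\begin{proof}
The characters of $T$ trivial on $G^0$ form the lattice $\Lambda=L\cap\Z^n$. Restriction of characters to $T'$ is the map $s(a)=(\sum_{j\in B}a_j)_B$, which is injective on $L$ by \eqref{eq:blocks}. So no nontrivial character of $T$ is trivial on $G^0T'$, and $T=G^0T'$. Hence $T'/H\simeq T/G^0$, and the characters of $T'$ trivial on $H$ form the lattice $s(\Lambda)$.

Thus the space and the linear forms attached to $(U',H)$ in \S\ref{sec:background} are $s(L)\simeq L$ and the $\lambda_B$. By Lemma \ref{lem:dictionary}, $U'$ is $1$-modular and minimal, and it is faithful as $H\subset T'$. Its shell is $N\cap U'$ since $x_jy_j=m_jx_By_B$ on $U'$. By Lemma \ref{lem:domain},
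\[
\C[N]^{G^0}=\bigoplus_{a\in\Lambda}\C[L]\,w^a,\qquad
\C[N']^H=\bigoplus_{a\in\Lambda}\C[L]\,w^{s(a)}.
\]
The entries of $a\in\Lambda$ within a block have the same sign, so $w^a$ restricts to a nonzero scalar multiple of $w^{s(a)}$. Restriction is $\C[L]$-linear, hence bijective.

The algebra $\C[N]^{G^0}$ is generated by the invariant polynomials $h_B=\sum_{j\in B}x_jy_j$ and $w^a$, $a\in\Lambda$. Restriction preserves their brackets provided that their Hamiltonian vector fields are tangent to $U'$. The field of $h_B$ generates a subgroup of $T'$. For $w^a$, fix $B$ and write $a_j=m_jb$ for $j\in B$. If $b>0$, then $\partial w^a/\partial y_j=0$, and along $U'$ we have
\[
\partial w^a/\partial x_j=a_jw^a/x_j=\sqrt{m_j}\,\bigl(b\,w^a/x_B\bigr).
\]
So the part of the field belonging to $B$ is a multiple of $v_B^*$. In the same way it is a multiple of $v_B$ if $b<0$, and it is zero if $b=0$.
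\end{proof}

For a torus, the lemma finishes the proof. For disconnected $G$ we need one more.

\begin{lemma}\label{lem:components}
The stabilizer $G'$ of $U'$ satisfies $G=G^0G'$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of subspaces $tU'$, $t\in T$. Since $T=G^0T'$, it is enough to show that $gU'\in\mathcal S$ for $g\in G$. The centralizer of $G^0$ in $\Sp(U)$ is
\[
C=\Sp(U_0)\times\prod_{\pm\chi\neq0}\GL(U_\chi),
\]
where $U_\chi$ denotes a weight space. Both $T$ and $gTg\inv$ are maximal tori of $C$. Hence $g=c\nu$, where $c\in C$ and $\nu\in\Sp(U)$ normalizes $T$ and $G^0$. We show that $\nu U'\in\mathcal S$ and that $C$ preserves $\mathcal S$.

Up to an element of $T$, the map $\nu$ sends $(e_j,e_j^*)$ to $(e_{\tau j},e_{\tau j}^*)$ or to $(e_{\tau j}^*,-e_{\tau j})$ for some permutation $\tau$. Put $\epsilon_j=1$ in the first case and $\epsilon_j=-1$ in the second. As $\nu$ normalizes $G^0$, the signed permutation $(\tau,\epsilon)$ of $\C^n$ preserves $L$, and it pulls $\lambda_{\tau j}$ back to $\epsilon_j\lambda_j$. So $\tau$ permutes the blocks, and $\epsilon_jm_j/m_{\tau j}$ is constant on each block. By \eqref{eq:blocks}, $\epsilon_j$ is constant on each block and $m_{\tau j}=m_j$. Thus $\nu U'\in\mathcal S$.

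Since $T\subset C$, it remains to write each element of each factor of $C$ as $tc'$, where $t$ and $c'$ lie in that factor, $t\in T$, and $c'U'=U'$. Consider the factor of weight $\chi$, and let $I=\{j\mid\chi_j=\pm\chi\}$. If each $j\in I$ is a block by itself, the whole factor preserves $U'$. Otherwise some $j\in I$ lies in a block $B$ with $|B|\geq2$. The entries in $B$ of a real vector of $L$ are all positive, all negative or all zero. So $\chi_j\neq0$, and a relation $\chi_i=\pm\chi_j$ with $i\neq j$ forces $B=\{i,j\}$, $\chi_i=-\chi_j$ and $m_i=m_j$. Hence either $I=\{j\}$ and the factor lies in $T$, or $I=B=\{i,j\}$. In the latter case take $\chi=\chi_j$. The span of $v_B$ and $v_B^*$ is the graph of the map
\[
\psi\colon U_\chi\to U_{-\chi},\qquad e_j\mapsto e_i,\quad e_i^*\mapsto e_j^*.
\]
The form $\omega(\cdot\,,\psi\,\cdot)$ on the plane $U_\chi$ is alternating, so $\SL(U_\chi)$ preserves this graph, and hence $U'$. The scalars of $\GL(U_\chi)$ lie in $T$, which completes the proof.
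\end{proof}

\begin{proof}[Proof of Theorem \ref{main:red}]
We have $G'\cap G^0=H$, which acts faithfully on $U'$. So $K\cap G^0$ is trivial, $K$ is finite, and (1) follows from Lemma \ref{lem:torus}. Taking $G'$-invariants in Lemma \ref{lem:torus} and using Lemma \ref{lem:components} gives (2). If $G$ is a torus, then $K=K\cap G^0$ is trivial. If $N_\fr\neq\emptyset$, then $N'$ meets $N_\fr$, because $N'$ maps onto $N\git G$. As $K$ fixes $N'$ pointwise, it is again trivial, and we have (3).

In (4), the group $G'$ preserves $V'=U'\cap V$ and $U'\cap V^*\simeq(V')^*$. The module $V'$ is stable since $s(L)$ contains a positive vector. If $tg'$ stabilizes $V'$, where $t\in G^0$ and $g'\in G'$, then so does $t$. Thus $t\in T'$ and $tg'\in G'$.
\end{proof}

The following examples explain the two differences between Theorem \ref{main:red} and \cite[Theorem 5]{HSS}. In both, $V=\C^2$ is faithful and $1$-modular and there is a single block, so $V$ is not minimal. A faithful minimal subspace $V'\subset V$ would have to be a line.

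\begin{example}\label{ex:O2}
Let $G=\operatorname{O}_2(\C)$, so that $V$ is stable. The stabilizer of an isotropic line is $\operatorname{SO}_2(\C)$, and the line is not $1$-modular for it. The stabilizer of any other line contains a reflection fixing the line pointwise. So no subspace of $V$ is a faithful, $1$-modular, minimal module for its stabilizer. In Theorem \ref{main:red} we get $G'\simeq(\Z/2\Z)^2$, with $K$ of order two.
\end{example}

\begin{example}\label{ex:Q8}
Let $G\subset\GL_2(\C)$ be generated by the scalars and the quaternion group $Q_8\subset\SL_2(\C)$. The modules $V$ and $V^*$ are irreducible and not isomorphic, so they are the only Lagrangian $G$-submodules of $U$. Any line in either of them is preserved by the scalars and is therefore not $1$-modular for its stabilizer. So no suitable $V'$ exists, even after a change of Lagrangian. In Theorem \ref{main:red} we get $G'=Q_8$ acting irreducibly on $U'\simeq\C^2$, and $N\git G\simeq\C^2/Q_8$.
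\end{example}

\end{document}
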